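\documentclass{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypone}{Hypothesis (H1)}
\newtheorem*{hyptwo}{Hypothesis (H2)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}\par}
\allowdisplaybreaks

\title[Random logistic maps with escape]{On the quasi-ergodicity of random logistic maps with escape: the full parameter range}
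\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the random logistic map $Y_{n+1}=\omega_nY_n(1-Y_n)$, absorbed outside $[0,1]$, with $\omega_n$ independent and uniform on $[a,b]$. Castro, Goverse, Lamb and Rasmussen established its Yaglom and quasi-ergodic limits for $1\le a<4<b$. We establish both limits whenever escape is possible, that is, for all $0\le a<b$ with $b>4$. The first converges exponentially fast and the second at rate $1/n$. We also find all quasi-stationary measures and their domains of attraction. Finally, we show that a non-uniform noise can destroy quasi-ergodicity, even when the fixed point $0$ is repelling on average.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{\omega_n\}_{n\ge0}$ be i.i.d.\ random variables with values in $[a,b]$, and consider the Markov chain
\[
Y_{n+1}=\omega_nY_n(1-Y_n),\qquad \tau:=\min\{n;\ Y_n\notin[0,1]\}.
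\]
When $b>4$, orbits can leave $[0,1]$. The statistics of the surviving orbits are described by the \emph{Yaglom limit} and the \emph{quasi-ergodic limit},
\begin{equation}\label{limits}
\lim_{n\to\infty}\EE_x[h(Y_n)\mid\tau>n]\qquad\text{and}\qquad
\lim_{n\to\infty}\EE_x\Big[\frac1n\sum_{i=0}^{n-1}h(Y_i)\,\Big|\,\tau>n\Big].
\end{equation}
Their existence is delicate because the transition densities blow up at $0$ and $1$.

For uniform noise, Castro, Goverse, Lamb and Rasmussen \cite[Theorem 2.1]{CGLR} proved that both limits exist if $1\le a<4<b$, without a rate of convergence. Their proof extends to the pairs $(a,b)$ that they call admissible, and they leave the general case $a\in[0,1)$ open. We know of no later extension of this range. Admissibility does fail for small $a$. For an admissible pair, the quasi-stationary density $g$ of \cite[Section 6]{CGLR} is continuous and positive on $[0,1]$, and satisfies $\lambda g(0)=\frac{\log(b/a)}{b-a}(g(0)+g(1))$ with $\lambda<1$. This forces $\log(b/a)<b-a$.

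General Lyapunov criteria for exponential convergence are available \cite{BCGM,CV,Vil}. They require that staying near the boundary is exponentially less likely than surviving. Here this becomes the inequality
\begin{equation}\label{gapineq}
\lambda>\inf_{0<s<1}\EE[\omega_0^{-s}],
\end{equation}
where $\lambda$ is the survival rate, which is not known explicitly. The inequality can fail for non-uniform noise, as we show below. A similar loss of recurrence was found by Brevitt and Klages \cite{BK} in an exactly solvable piecewise linear model.

In this paper we prove \eqref{gapineq} for every uniform noise with $b>4$. The main case is $ab<1$. There we build an explicit subsolution of the transfer operator, whose exponent $\eps$ solves $a^\eps+b^\eps=2$. It is modelled on the beta stationary law for $(a,b)=(0,4)$, which belongs to the family found by Chamayou and Letac \cite{CL}. The passage from \eqref{gapineq} to a spectral gap is a standard quasi-compactness argument, as in \cite{HH,Vil}.

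We then show that the quasi-stationary measures form a one-parameter family, and determine the domain of attraction of each. The answer has the same form as the one obtained by Li \cite{Li} for stable branching processes in a Brownian environment; see also \cite{MPS} for Brownian motion with drift.

The paper has seven sections. Section \ref{s:main} states the hypotheses and results. Section \ref{s:irr} treats irreducibility, and Section \ref{s:qc} derives the limits \eqref{limits} from \eqref{gapineq}. Section \ref{s:dom} classifies the quasi-stationary measures. In Section \ref{s:unif} we prove \eqref{gapineq} for uniform noise, and Section \ref{s:ex} contains the counterexample.

\section{Main results}\label{s:main}

Throughout, $0\le a<b$, $b>4$, and $\omega:=\omega_0$ has a density $p$ that vanishes outside $(a,b)$. The points $0$ and $1$ are sent to the fixed point $0$, and are almost surely never reached from $M:=(0,1)$. We therefore work on $M$.

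\begin{notation}
We write $\phi(x)=x(1-x)$ and, for $s\in[0,1)$,
\[
V_s=\phi^{-s},\qquad m(s)=\EE[\omega^{-s}].
\]
For a signed measure $\alpha$ on $M$ we put $\alpha(f)=\int f\dd\alpha$ and $\|\alpha\|_s=|\alpha|(V_s)$, so that $\|\cdot\|_0$ is the total variation norm. Elements of $E_s:=L^1(M,V_s\dd x)$ are identified with measures. The transition kernel and the transfer operator are
\[
\cP f(x)=\int_Mk(x,y)f(y)\dd y,\qquad \cL g(y)=\int_Mg(x)k(x,y)\dd x,\qquad k(x,y)=\frac{p(y/\phi(x))}{\phi(x)},
\]
and $\alpha\cP(f):=\alpha(\cP f)$. Finally,
\[
\lambda:=\limsup_{n\to\infty}\PP_{\Leb}[\tau>n]^{1/n},\qquad S:=\{x\in M;\ \PP_x[\tau>n]>0\text{ for all }n\}.
\]
The letter $C$ denotes constants that may change from line to line.
\end{notation}

\begin{definition}
A probability measure $\mu$ on $[0,1]$ is \emph{quasi-stationary}, with \emph{survival rate} $\theta\in(0,1]$, if $\PP_\mu[Y_1\in\cdot\,,\tau>1]=\theta\mu$. A probability measure $\nu$ is \emph{quasi-ergodic} if, for each bounded measurable $h$, the second limit in \eqref{limits} equals $\nu(h)$ for $\nu$-almost every $x$.
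\end{definition}

Our main result covers every uniform noise for which escape is possible.

\begin{theorem}\label{t:main}
Let $0\le a<b$, $b>4$ and $\omega\sim\mathrm{Unif}([a,b])$. Then $0<\lambda<1$, and $m(s)<\lambda$ for some $s\in(0,1)$. For every such $s$ there exist $C>0$ and $\gamma\in(0,1)$ for which the following assertions hold.
\begin{enumerate}
\item[(i)] There is a quasi-stationary measure $\mu$ with survival rate $\lambda$ that is equivalent to $\Leb$.
\item[(ii)] There is a continuous $\eta\ge0$ on $M$ with $\cP\eta=\lambda\eta$, $\mu(\eta)=1$ and $\{\eta>0\}=S$. If $a<4$, then $S=M$. If $a\ge4$, there is an $N$ such that $\PP_x[\tau>N]=0$ for all $x\in M\setminus S$.
\item[(iii)] For every probability measure $\rho$ on $M$ with $\rho(S)>0$ and $\rho(V_s)<\infty$, every measurable $h$ with $|h|\le1$, and every $n\ge1$,
\[
\Big|\EE_\rho\Big[\frac1n\sum_{i=0}^{n-1}h(Y_i)\,\Big|\,\tau>n\Big]-\mu(h\eta)\Big|\le\frac Cn\,\frac{\rho(V_s)}{\rho(\eta)}.
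\]
\item[(iv)] For the same $\rho$, $h$ and $n$,
\[
\big|\EE_\rho[h(Y_n)\mid\tau>n]-\mu(h)\big|\le C\gamma^n\,\frac{\rho(V_s)}{\rho(\eta)}.
\]
\item[(v)] For each $\theta\in[\lambda,1)$ there is exactly one quasi-stationary measure $\mu_\theta$ with survival rate $\theta$, and the only other quasi-stationary measure is $\delta_0$. The domain of attraction of $\mu_\theta$ is as described in Theorem \ref{t:dom}.
\end{enumerate}
\end{theorem}

Items (iii) and (iv) apply in particular to $\rho=\delta_x$ for every $x\in S$, that is, whenever the conditioning makes sense. The key step is the following estimate.

\begin{theorem}\label{t:rate}
Let $b>4$, $0\le a<1/b$ and $\omega\sim\mathrm{Unif}([a,b])$. Let $\eps$ be the positive solution of $a^\eps+b^\eps=2$. Then
\[
\lambda\ge\frac{b^\eps-a^\eps}{\eps(b-a)}>\inf_{0<s<1}m(s).
\]
For $a=0$ this reads $\lambda\ge2b^{-1}\log_2b$, and the ratio of the two sides tends to $1$ as $b\to\infty$.
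\end{theorem}

Theorems \ref{t:main} and \ref{t:rate} are proved in Section \ref{s:unif}. Uniformity of the noise is used only to check the following two hypotheses.

\begin{hypone}
On $(a,b)$, the density $p$ is Lipschitz and bounded away from zero.
\end{hypone}

\begin{hyptwo}
Hypothesis {\rm(H1)} holds, and $m(s)<\lambda$ for some $s\in(0,1)$.
\end{hyptwo}

The next theorem identifies exactly which weights $V_s$ give a spectral gap.

\begin{theorem}\label{t:gap}
Assume {\rm(H1)} and let $s\in[0,1)$. Then $m(s)<\lambda$ if and only if there are a probability measure $\mu\in E_s$, a function $\eta\ge0$ and constants $C>0$, $\gamma\in(0,1)$ such that
\begin{equation}\label{gap}
\|\cP^n(x,\cdot)-\lambda^n\eta(x)\mu\|_s\le C(\gamma\lambda)^nV_s(x)\quad\text{for all }x\in M,\ n\ge0.
\end{equation}
In this case $0<\lambda<1$, and items {\rm(i)--(iv)} of Theorem \ref{t:main} hold.
\end{theorem}

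Theorem \ref{t:gap} is proved in Section \ref{s:qc}.

The function $m$ is strictly convex and $m(0)=1$. Hence, under (H2), for each $\theta\in[\lambda,1)$ there is a unique $s_\theta\in(0,1)$ with $m(s_\theta)=\theta$ and $m'(s_\theta)<0$.

\begin{theorem}\label{t:dom}
Assume {\rm(H2)}. The quasi-stationary measures are $\delta_0$ and, for each $\theta\in[\lambda,1)$, a single measure $\mu_\theta$ with survival rate $\theta$. For $\theta\in[\lambda,1)$ and a probability measure $\rho$ on $M$ with $\rho(S)>0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\PP_\rho[Y_n\in\cdot\mid\tau>n]\to\mu_\theta$ in total variation;
\item[(b)] $\PP_\rho[\tau>n]^{1/n}\to\theta$;
\item[(c)] either $\theta>\lambda$ and $\log\rho(\{\phi<t\})/\log t\to s_\theta$ as $t\to0$, or $\theta=\lambda$ and $\rho(V_s)<\infty$ for all $s\in[0,s_\lambda)$.
\end{enumerate}
\end{theorem}

Theorem \ref{t:dom} is proved in Section \ref{s:dom}.

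One might expect Theorem \ref{t:main} to hold for every noise satisfying (H1) and $\EE[\log\omega]>0$. This is false.

\begin{theorem}\label{t:ex}
Let $p(w)$ be proportional to $w^{-19/20}$ on $(1/16,16)$. Then {\rm(H1)} holds and $\EE[\log\omega]>0$, but
\[
\lim_{n\to\infty}\EE_x\Big[\frac1n\sum_{i=0}^{n-1}\phi(Y_i)\,\Big|\,\tau>n\Big]=0\quad\text{for every }x\in M.
\]
In particular, no quasi-ergodic measure gives positive mass to $M$, and {\rm(H2)} fails.
\end{theorem}

Theorem \ref{t:ex} is proved in Section \ref{s:ex}. We do not study the Yaglom limit for noises that violate (H2).

\section{Irreducibility}\label{s:irr}

From now on we assume (H1). The following lemma shows that the chain either spreads over all of $M$ or dies in bounded time.

\begin{lemma}\label{l:irr}
If $x\in S$, then $\cP^n(x,\cdot)$ is equivalent to $\Leb$ on $M$ for all large $n$. There is an $N$ such that $\cP^N(x,M)=0$ for all $x\in M\setminus S$. The set $S$ contains every $x\in M$ with $\phi(x)$ small enough, and $S=M$ if $a<4$.
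\end{lemma}

\begin{proof}
Fix $x\in M$ and define
\[
R_0=\{x\},\qquad\widetilde R_{n+1}=\{w\phi(y);\ w\in(a,b),\ y\in R_n\},\qquad R_{n+1}=\widetilde R_{n+1}\cap M.
\]
For $n\ge1$ these sets are open intervals, possibly empty. Since $k(y,z)>0$ exactly when $a\phi(y)<z<b\phi(y)$, induction shows that $\cP^n(x,\cdot)$ is equivalent to $\Leb|_{R_n}$.

We measure intervals by $\ell(R)=\int_R\phi^{-1/2}\dd y$, so that $\ell(M)=\pi$. Suppose that $\widetilde R_1,\dots,\widetilde R_j\subset M$. Then $\ell(R_1)\ge2(\sqrt b-\sqrt a)\sqrt{\phi(x)}$. For $1\le i<j$ we have $f:=b\phi\le1$ on $R_i$, so $1/2\notin R_i$. Thus $f$ maps $R_i$ injectively onto an open interval, which lies in $\overline{R_{i+1}}$ and hence in $R_{i+1}$. On $R_i$,
\[
\frac{(f')^2\phi}{\phi\circ f}=b\,\frac{1-4\phi}{1-b\phi}\ge b,
\]
so $\ell(R_{i+1})\ge\sqrt b\,\ell(R_i)$. Consequently there is a first $n\ge1$ with $\widetilde R_n\not\subset M$, and $b^n\phi(x)\le C_0$ for a constant $C_0=C_0(a,b)$.

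Suppose that $1\in\widetilde R_n$. Then $R_n$ has $1$ as an endpoint, and $R_{n+i}=(0,r_i)$ for $i\ge1$, where
\[
r_{i+1}=\min\{1,b\phi(r_i\wedge\tfrac12)\}\ge\min\{1,2r_i\}.
\]
Hence $R_{n+i}=M$ for all large $i$, and $x\in S$.

Otherwise $R_n=\emptyset$, so $x\notin S$, and $1\le\inf\widetilde R_n\le\min\{a/4,a^n\phi(x)\}$. This gives $a\ge4$ and $(b/a)^n\le C_0$. Therefore $n\le N$ for some $N=N(a,b)$, and $\phi(x)\ge a^{-N}$.
\end{proof}

\begin{lemma}\label{l:qsd}
A quasi-stationary measure $\rho$ on $M$ is equivalent to $\Leb$, and its survival rate $\theta$ is less than $1$.
\end{lemma}

\begin{proof}
We have $\rho=\theta^{-1}\rho\cP\ll\Leb$. Since $\rho\cP^N(M)=\theta^N>0$, Lemma \ref{l:irr} gives $\rho(S)>0$. If $\rho(A)=0$, then $\sum_n\cP^n(x,A)=0$ for $\rho$-almost every $x$, hence for some $x\in S$, and so $\Leb(A)=0$. Finally, $\theta=\rho(\cP\one)<1$ because $\cP\one<1$ near $1/2$.
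\end{proof}

\section{Quasi-compact operators}\label{s:qc}

We use two classical facts. Let $T=A+K$ be a bounded operator with $K$ compact, and let $r'>\|A\|$. Then the spectrum of $T$ in $\{|z|\ge r'\}$ consists of finitely many poles of the resolvent, with spectral projections of finite rank (see \cite[Chapter XIV]{HH}). If $T$ is a positive operator on a Banach lattice, its spectral radius $r$ lies in its spectrum \cite[Proposition V.4.1]{Sch}. When both facts apply and $r>\|A\|$, the leading Laurent coefficient of the resolvent at $r$ is a non-zero positive operator. Hence $T$ and $T^*$ have non-zero, non-negative eigenvectors with eigenvalue $r$.

Let $s\in[0,1)$. Directly from the definitions,
\begin{equation}\label{drift}
\cP V_s(x)=V_s(x)\,\EE\big[\omega^{-s}(1-\omega\phi(x))^{-s};\ \omega\phi(x)<1\big].
\end{equation}
By dominated convergence, $x\mapsto k(x,\cdot)$ is continuous from $M$ to $E_s$. Together with \eqref{drift} for small $\phi(x)$, this gives $\|k(x,\cdot)\|_s=\cP V_s(x)\le CV_s(x)$. So $\cL$ is bounded on $E_s$, and we denote its spectral radius by $r(s)$. Its adjoint is $\cP$, acting on $E_s^*=\{f;\ f/V_s\in L^\infty\}$, and $\cP f$ is continuous on $M$ for every $f\in E_s^*$.

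\begin{proposition}\label{p:gap}
If $r(s)>m(s)$, then $r(s)=\lambda\in(0,1)$, and \eqref{gap} holds with $\mu$ and $\eta$ as in Theorem \ref{t:main} {\rm(i)} and {\rm(ii)}.
\end{proposition}

\begin{proof}
Write $r=r(s)$ and $\cL g=\cL(\one_{\{\phi<\delta\}}g)+\cL(\one_{\{\phi\ge\delta\}}g)$. By \eqref{drift}, the first operator has norm at most $m(s)(1-b\delta)^{-s}$, which is less than $r$ for small $\delta$. The second is compact, since it maps the unit ball into the closed absolutely convex hull of the compact set $\{k(x,\cdot);\ \phi(x)\ge\delta\}$.

We obtain a probability measure $\mu\in E_s$ with $\mu\cP=r\mu$, and a non-zero continuous $\eta$ with $0\le\eta\le CV_s$ and $\cP\eta=r\eta$. By Lemma \ref{l:qsd}, $\mu$ is equivalent to $\Leb$ and $r<1$. By Lemma \ref{l:irr}, $\{\eta>0\}=S$. We normalise $\eta$ so that $\mu(\eta)=1$.

Let $f\in E_s^*\setminus\{0\}$ satisfy $\cP f=zf$ with $|z|=r$; we may take $f$ continuous. The function $\cP|f|-r|f|$ is continuous, non-negative and has zero $\mu$-integral, so it vanishes. Hence $|\cP^nf(x)|=\cP^n|f|(x)$ for all $x$ and $n$. Taking $x\in S$ and $n$ large, we see that $f$ is a constant multiple of $|f|$. Thus $z=r$ and $\mu(f)\ne0$. It follows that $r$ is the only spectral value of modulus $r$, and that its eigenspace is spanned by $\eta$. It is algebraically simple, because $(\cP-r)f=\eta$ would give $\mu(\eta)=0$.

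Therefore there is $\gamma\in(0,1)$ such that
\[
\Big\|\cL^ng-r^n\Big(\int g\eta\dd x\Big)\mu\Big\|_s\le C(\gamma r)^n\|g\|_s\quad\text{for all }g\in E_s.
\]
The choice $g=\one$ shows that $r=\lambda$. The choice $g=k(x,\cdot)$ gives \eqref{gap} for $n\ge1$, and the case $n=0$ follows from $\eta\le CV_s$.
\end{proof}

By \eqref{gap}, $\mu$ and $\eta$ do not depend on $s$.

\begin{proof}[Proof of Theorem \ref{t:gap}]
Assume \eqref{gap}. The case $n=0$ gives $\eta\le CV_s$. Let $f=V_s\one_{(0,t)}$ with $t<1$. If $b^nx<t$, then $Y_n\le x\omega_0\cdots\omega_{n-1}<t$, so $\cP^nf(x)\ge m(s)^nx^{-s}$. Dividing by $V_s(x)$ and letting $x\to0$, we obtain
\[
m(s)^n\le C\lambda^n\mu(f)+C(\gamma\lambda)^n.
\]
Letting $t\to0$ and then $n\to\infty$ gives $0<m(s)\le\gamma\lambda$, and so $m(s)<\lambda$.

Conversely, assume $m(s)<\lambda$. Since $\one\in E_s$, we have $r(s)\ge\lambda$. Proposition \ref{p:gap} and Lemma \ref{l:irr} then give \eqref{gap}, (i) and (ii). In particular,
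\[
\|\lambda^{-n}\rho\cP^n-\rho(\eta)\mu\|_s\le C\gamma^n\rho(V_s),\qquad|\lambda^{-n}\cP^n\one-\eta|\le C\gamma^nV_s.
\]
For $|h|\le1$ and $0\le i\le n$, it follows that
\[
\lambda^{-n}\EE_\rho[h(Y_i);\tau>n]=\lambda^{-n}\rho\cP^i(h\,\cP^{n-i}\one)=\rho(\eta)\mu(h\eta)+O\big((\gamma^i+\gamma^{n-i})\rho(V_s)\big).
\]
After averaging over $0\le i<n$, the error is $O(\rho(V_s)/n)$. Now observe that if $\alpha\neq0$ is a finite positive measure, $\nu$ is a probability measure and $c>0$, then
\begin{equation}\label{normalise}
\|\alpha/\alpha(M)-\nu\|_0\le2\|\alpha-c\nu\|_0/c.
\end{equation}
With $c=\rho(\eta)$, the choice $\nu=\eta\mu$ gives (iii) and the choice $\nu=\mu$ gives (iv).
\end{proof}

We will also need to know how $\eta$ grows at the origin.

\begin{lemma}\label{l:eta}
Under {\rm(H2)}, there are $c,\delta>0$ such that $\eta(x)\ge cx^{-s_\lambda}$ on $(0,\delta)$.
\end{lemma}

\begin{proof}
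Take $\sigma$ with $m(\sigma)<\lambda$, so that $\sigma>s_\lambda$. Choose $\delta$ with $(0,b\delta]\subset S$ and $\lambda':=m(\sigma)(1-b\delta)^{-\sigma}<\lambda$. Choose $c>0$ such that $f(x):=cx^{-s_\lambda}-\eta(x)$ is non-positive on $[\delta,b\delta]$, and let $K=\sup_{(0,\delta)}f^+/V_\sigma<\infty$. For $x<\delta$, the measure $\cP(x,\cdot)$ is a probability measure on $(0,b\delta)$, and $\EE_x[Y_1^{-s_\lambda}]\ge\lambda x^{-s_\lambda}$. Hence $\lambda f\le\cP f\le K\cP V_\sigma\le K\lambda'V_\sigma$ on $(0,\delta)$, which forces $K=0$.
\end{proof}

\section{Domains of attraction}\label{s:dom}

In this section we assume (H2) and fix $\sigma$ with $m(\sigma)<\lambda$. By \eqref{gap} and Fatou's lemma, every positive measure $\alpha$ satisfies
\begin{equation}\label{fatou}
\|\alpha\cP^n\|_\sigma\le C\lambda^n\|\alpha\|_\sigma,\qquad\liminf_{n\to\infty}\lambda^{-n}\alpha\cP^n(M)\ge\alpha(\eta).
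\end{equation}
The first bound also holds for signed measures.

Fix $\theta\in[\lambda,1)$, write $s=s_\theta<\sigma$, and fix an initial law $\rho$ with $\rho(S)>0$. We compare $Y_n$ with its linearisation at $0$. Put
\[
\Pi_n=\omega_0\cdots\omega_{n-1},\quad Z_n=\phi(Y_0)\Pi_n,\quad F_n(t)=\PP_\rho[Z_n<t],\quad q_n=F_n(1),\quad u_n=\PP_\rho[\tau>n].
\]
Then $Y_1=Z_1$, and $Y_n\le Z_n$ for $1\le n\le\tau$. Under $\widetilde\PP$, let the $\omega_i$ be i.i.d.\ with density $\theta^{-1}w^{-s}p(w)$, and let $v=\widetilde\EE[\log\omega]=-m'(s)/\theta>0$. We shall often assume that
\begin{equation}\label{mom}
\EE_\rho[Z_0^{-s'}]=\rho(V_{s'})<\infty\quad\text{for all }s'\in[0,s).
\end{equation}
This is equivalent to $F_0(t)\le t^{s+o(1)}$ as $t\to0$. By Markov's inequality, it implies $\limsup q_n^{1/n}\le\theta$.

\begin{lemma}\label{l:ld}
Let $\delta,t>0$.
\begin{enumerate}
\item[(i)] We have $\min\{u_n,q_n\}\ge(1-o(1))\,\theta^ne^{s(v-\delta)n}F_0(e^{-(v+\delta)n})$.
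\item[(ii)] Assume \eqref{mom}, and let $f$ be bounded and measurable, or $f=\log$. Then, for some $\theta_1<\theta$,
\[
\PP_\rho\Big[Z_n<t,\ \Big|\frac1n\sum_{i<n}f(\omega_i)-\widetilde\EE f(\omega)\Big|>\delta\Big]=O(\theta_1^n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A=\{\max_{j\le n}\Pi_j\le e^{(v+\delta)n},\ \Pi_n\ge e^{(v-\delta)n}\}$. By the strong law of large numbers, $\widetilde\PP[A]\to1$. Also $\PP[A]=\theta^n\widetilde\EE[\Pi_n^s;A]$. On $A\cap\{Z_0<e^{-(v+\delta)n}\}$ we have $Z_j<1$ for all $j\le n$, and hence $\tau>n$.

(ii) Let $\bar f=\pm(f-\widetilde\EE f(\omega))-\delta$. For $\beta>0$ and $0<s'<s$,
\[
\PP_\rho\Big[Z_n<t,\ \sum_{i<n}\bar f(\omega_i)>0\Big]\le t^{s'}\rho(V_{s'})\,\EE\big[\omega^{-s'}e^{\beta\bar f(\omega)}\big]^n.
\]
At $(s',\beta)=(s,0)$ the last expectation equals $\theta$, and its derivative in $\beta$ is $-\delta\theta$. So it is less than $\theta$ for a small $\beta>0$ and $s'$ close to $s$.
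\end{proof}

Next we prove a ratio limit theorem. Deducing such limits from exponential estimates and the symmetry of the increments is a classical idea; see \cite{Nev,Sto} for random walks with a fixed starting point.

\begin{lemma}\label{l:ratio}
Assume \eqref{mom}, and let $\cN\subset\mathbb N$ be an infinite set along which $q_n^{1/n}\to\theta$. Then, along $\cN$,
\[
F_{n+j}(t)/q_n\to\theta^jt^s\quad\text{for all }j\in\mathbb Z,\ t>0.
\]
\end{lemma}

\begin{proof}
Let $i=n+j$ and let $J\subset(a,b)$ be an interval. The event $\{Z_i<t\}$ is symmetric in $\omega_0,\dots,\omega_{i-1}$. Lemma \ref{l:ld} (ii) with $f=\one_J$ therefore gives, along $\cN$,
\[
\EE[F_{i-1}(t/\omega);\ \omega\in J]=\PP_\rho[Z_i<t,\ \omega_{i-1}\in J]=\widetilde\PP[\omega\in J]\,F_i(t)+o(F_i(t)+q_n).
\]
Fix $w\in(a,b)$ and apply this to $J=(w,w+\delta)$ and $J=(w-\delta,w)$. The function $F_{i-1}$ is monotone, and $\widetilde\PP[\omega\in J]/\PP[\omega\in J]\to\theta^{-1}w^{-s}$ as $\delta\to0$. Hence
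\[
F_{i-1}(t/w)=\theta^{-1}w^{-s}F_i(t)+o(F_i(t)+q_n).
\]
So the claim holds for $(j,t)$ if and only if it holds for $(j-1,t/w)$. It holds for $(0,1)$, and the elements $(1,w)$ with $w\in(a,b)$ generate the group $(\mathbb Z,+)\times((0,\infty),\cdot)$.
\end{proof}

Let $I=(0,1/b)$, and let $\zeta_n$ be the restriction to $I$ of the law of $Z_n$. Define $\psi_1=\rho\cP-\zeta_1$, and $\psi_n=\zeta_{n-1}\cP-\zeta_n$ for $n\ge2$. By telescoping,
\begin{equation}\label{duhamel}
\rho\cP^n=\zeta_n+\sum_{j=1}^n\psi_j\cP^{n-j}.
\end{equation}
Define also $\zeta(\mathrm dx)=\one_I(x)sx^{s-1}\dd x$ and $\psi=\theta^{-1}\zeta\cP-\zeta$.

\begin{lemma}\label{l:err}
We have $\psi\in E_\sigma$ and $\|\psi_n\|_\sigma\le Cq_n$ for all $n\geq 1$. In the setting of Lemma \ref{l:ratio}, $\zeta_n/q_n\to\zeta$ in $E_0$ and $\psi_n/q_n\to\psi$ in $E_\sigma$, both along $\cN$.
\end{lemma}

\begin{proof}
The measure $\psi_1$ is the law of $Z_1$ restricted to $[1/b,1)$. It has a bounded density, and $q_1=u_1>0$, which settles $n=1$. For $z>0$ put
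\[
\Gamma_z(y)=\one_I(y)\frac{p(y/z)}z,\qquad\Delta_z=\one_I(z)k(z,\cdot)-\Gamma_z,\qquad W(z)=\PP[\omega z<1].
\]
For $n\ge2$, the quantities $\zeta_n$, $\psi_n$ and $q_n$ are the expectations of $\Gamma_z$, $\Delta_z$ and $W(z)$ at $z=Z_{n-1}$. Their integrals against $\theta^{-1}sz^{s-1}\dd z$ over $(0,\infty)$ are $\zeta$, $\psi$ and $1$, because $m(s)=\theta$.

Clearly $\|\Gamma_z\|_0\le W(z)$, and $W=1$ on $I$. We claim that $\|\Delta_z\|_\sigma\le CW(z)$, which proves the first sentence of the lemma. If $z<b^{-2}$, then $\Delta_z$ is supported in $I$, and
\[
\|\Delta_z\|_\sigma\le Cz^{-\sigma}\int_0^b\Big|\frac1{1-z}\,p\Big(\frac w{1-z}\Big)-p(w)\Big|\,w^{-\sigma}\dd w\le Cz^{1-\sigma}.
\]
Indeed, by (H1) the difference is $O(z)$ outside the intervals $(a(1-z),a]$ and $[b(1-z),b)$. These have length $O(z)$, and the integrand is bounded on them; the first is empty if $a=0$.

If $z\ge b^{-2}$, the term $\one_I(z)k(z,\cdot)$ has norm at most $C\one_I(z)$. Moreover,
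\[
\|\Gamma_z\|_\sigma=\EE[V_\sigma(\omega z);\ \omega z\in I]\le CW(z).
\]
For $a>0$ this holds because $\omega z\ge ab^{-2}$. For $a=0$ it holds because $\|\Gamma_z\|_\sigma\le C/z$ and $W(z)\ge(bz)^{-1}\inf_{(0,b)}p$. This proves the claim.

By Lemma \ref{l:ratio}, the probability measures $q_n^{-1}W(z)\dd F_{n-1}(z)$ converge vaguely along $\cN$ to the probability measure $\theta^{-1}W(z)sz^{s-1}\dd z$. Hence they converge weakly. The maps $z\mapsto\Gamma_z/W(z)\in E_0$ and $z\mapsto\Delta_z/W(z)\in E_\sigma$ are bounded on the open set $\{W>0\}$, and continuous there except at $1/b$. By Skorokhod's representation theorem and dominated convergence, their integrals converge in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dom}]
The proof has four steps.

\step{1}{For $\theta>\lambda$, we construct $\mu_\theta$ and show that {\rm(c)} implies {\rm(a)}.}
Assume (c); one such law is $\rho(\mathrm dx)=sx^{s-1}\dd x$. Then \eqref{mom} holds, and Lemma \ref{l:ld} (i) gives $q_n^{1/n}\to\theta$. So Lemmas \ref{l:ratio} and \ref{l:err} apply with $\cN=\mathbb N$. In particular $q_{n+1}/q_n\to\theta$. For fixed $\theta'\in(\lambda,\theta)$, this gives $q_{n-i}/q_n\le C(\theta')^{-i}$ whenever $0\le i<n$. By \eqref{duhamel}, \eqref{fatou} and dominated convergence,
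\[
\frac{\rho\cP^n}{q_n}\longrightarrow\xi:=\zeta+\sum_{i\ge0}\theta^{-i}\psi\cP^i\quad\text{in }E_0.
\]
As a limit of this form, $\xi$ is non-negative and satisfies $\xi\cP=\theta\xi$. It does not depend on $\rho$. It is non-zero, because the series lies in $E_\sigma$ and $\zeta$ does not. Thus $\mu_\theta:=\xi/\xi(M)$ is quasi-stationary with survival rate $\theta$, and (a) holds.

\step{2}{For $\theta=\lambda$ and $\mu_\lambda:=\mu$, we show that {\rm(c)} implies {\rm(a)}.}
Let $\hat q_n=\lambda^{-n}q_n$, $A_n=\sum_{j=1}^n\hat q_j>0$ and $c_n=\sum_{j=1}^n\lambda^{-j}\psi_j(\eta)$. If $\cN:=\{n;\ \hat q_n\ge n^{-2}\}$ is infinite, Lemma \ref{l:ratio} applies to it, and gives $\hat q_{n-j}/\hat q_n\to1$ along $\cN$ for every $j$. Hence $\hat q_n/A_n\to0$ along $\cN$, and the same is obvious outside $\cN$. By \eqref{duhamel}, \eqref{gap} and Lemma \ref{l:err},
\[
\|\lambda^{-n}\rho\cP^n-c_n\mu\|_0\le C\sum_{j=1}^n\hat q_j\gamma^{n-j}=o(A_n).
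\]
In view of \eqref{normalise}, it suffices to prove that $\liminf c_n/A_n>0$.

If $A_n$ is bounded, then $c_n=\lambda^{-n}u_n+o(1)$, and \eqref{fatou} gives $\liminf c_n\ge\rho(\eta)>0$. If $A_n\to\infty$, the indices outside $\cN$ contribute $O(1)$ to both $A_n$ and $c_n$. Lemma \ref{l:err} then gives $c_n/A_n\to\psi(\eta)$. Finally, by \eqref{gap},
\[
\lambda^{-n}\zeta\cP^n(M)=\zeta(M)+\sum_{i<n}\lambda^{-i}\psi\cP^i(M)=n\,\psi(\eta)+O(1).
\]
Lemma \ref{l:eta} shows that $\zeta(\eta)=\infty$, so the left-hand side tends to infinity by \eqref{fatou}. Hence $\psi(\eta)>0$.

\step{3}{We show that {\rm(a)} implies {\rm(b)}, and that {\rm(b)} implies {\rm(c)}.}
This step follows the same plan as the necessity proof in \cite{Li}. If (a) holds, then $u_{n+1}/u_n\to\mu_\theta(\cP\one)=\theta$, which gives (b).

Assume (b). By Lemma \ref{l:ld} (i), $F_0(e^{-(v+\delta)n})\le e^{-s(v-\delta)n+o(n)}$ for every $\delta>0$. Since $F_0$ is monotone, \eqref{mom} follows, and this is (c) when $\theta=\lambda$.

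Let $\theta>\lambda$. From \eqref{duhamel} we have $u_n\le C\sum_{j=1}^nq_j\lambda^{n-j}$. Let $j=j_n$ be the index of the largest summand, so that $q_j\lambda^{n-j}\ge\theta^{n+o(n)}$. As $\limsup q_i^{1/i}\le\theta$ and $\lambda<\theta$, we must have $j_n/n\to1$ and $q_j^{1/j}\to\theta$. Lemma \ref{l:ld} (ii) with $f=\log$ now gives
\[
(1-o(1))q_j\le\PP_\rho[Z_j<1,\ |\log\Pi_j-vj|\le\delta j]\le F_0(e^{-(v-\delta)j})\,\theta^je^{s(v+\delta)j}.
\]
Hence $F_0(e^{-(v-2\delta)n})\ge e^{-s(v+\delta)n+o(n)}$ for every small $\delta>0$. By monotonicity $F_0(t)\ge t^{s+o(1)}$, which together with \eqref{mom} is (c).

\step{4}{We show that there are no other quasi-stationary measures.}
Let $\rho$ be quasi-stationary on $[0,1]$, with any survival rate $\theta$. Then $\rho(\{1\})=0$, $\theta\rho(\{0\})=\rho(\{0\})$ and $\rho|_M\cP=\theta\rho|_M$. If $\rho\ne\delta_0$, Lemma \ref{l:qsd} gives $\theta<1$ and $\rho(S)>0$, and so $\rho(M)=1$. By \eqref{fatou}, $\theta\ge\lambda$. Thus $\rho$ satisfies (b), hence (a), and $\rho=\mu_\theta$.
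\end{proof}

\section{Random logistic map with uniform noise}\label{s:unif}

It remains to verify (H2) for uniform noise. By Proposition \ref{p:gap}, it is enough to find $s$ with $r(s)>m(s)$.

\subsection{The case \texorpdfstring{$ab\ge1$}{ab>=1}}

Here a general criterion applies.

\begin{proposition}\label{p:soft}
If {\rm(H1)} holds, $a>0$ and $\EE[\omega^{-1}\log\omega]\ge0$, then {\rm(H2)} holds.
\end{proposition}

\begin{proof}
Since $a>0$, the function $m$ extends to $[0,1]$. The assumption says that $m'(1)\le0$, so $m$ is strictly decreasing on $[0,1]$. If $a\ge4$, then for every $y\in M$,
\[
\cL\one(y)=2\int_0^{1/4}\frac{p(y/t)}{t\sqrt{1-4t}}\dd t\ge2\int_{4y}^\infty\frac{p(w)}w\dd w=2m(1).
\]
Hence $\lambda\ge2m(1)>m(s)$ for $s$ close to $1$.

Let $a<4$. Where $\phi\le1/b$, equation \eqref{drift} gives $\cP V_s\ge m(s)V_s$. Where $\phi>1/b$, we have $m(s)V_s\le b$, while
\[
\cP V_s\ge4\Big(\inf_{(a,b)}p\Big)\int_{a/4}^1V_s\dd y\longrightarrow\infty\quad\text{as }s\to1.
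\]
So $\cP V_s\ge m(s)V_s$ on all of $M$ for some $s<1$. For $\sigma\in(s,1)$ we have $V_s\in E_\sigma^*$, and therefore $r(\sigma)\ge m(s)>m(\sigma)$.
\end{proof}

\subsection{The case \texorpdfstring{$ab<1$}{ab<1}}

For $\eps\in(0,1/2]$ and $t\in(0,1/4)$, define
\[
H_\eps(t)=\int_t^{1/4}\frac{\mathrm dz}{z^{1+\eps}\sqrt{1-4z}}.
\]
Differentiating in $t$ and comparing values at $t=1/4$ shows that
\begin{equation}\label{parts}
\eps H_\eps(t)=t^{-\eps}\sqrt{1-4t}-2(1-2\eps)\int_t^{1/4}\frac{z^{-\eps}}{\sqrt{1-4z}}\dd z.
\end{equation}
Thus $t^{-\eps}-\eps H_\eps(t)$ tends to $d_\eps:=(1-2\eps)\int_0^1\phi^{-\eps}\dd x$ as $t\to0$. Its derivative is $\eps t^{-1-\eps}((1-4t)^{-1/2}-1)$, so the binomial series gives
\begin{equation}\label{series}
\eps H_\eps(t)=t^{-\eps}-d_\eps-\eps\sum_{j\ge1}\binom{2j}j\frac{t^{j-\eps}}{j-\eps}.
\end{equation}

The following inequality is the core of the proof. It is an identity when $b=4$ and $\eps=1/2$, and we prove it by comparison with that case.

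\begin{lemma}\label{l:core}
Let $b\ge4$, $\eps>0$ and $b^\eps\le2$. Then, for every $x\in M$,
\[
H_\eps\Big(\frac xb\Big)+H_\eps\Big(\frac{1-x}b\Big)\ge\frac{2(b^\eps-1)}\eps\,\phi(x)^{-\eps}.
\]
\end{lemma}

\begin{proof}
We write $\phi=\phi(x)$ and proceed in three steps.

\step{1}{We reduce to the case $b^\eps=2$.}
Substituting $z=\phi/w$ in the definition of $H_\eps$, the claim becomes $\int_0^bw^{\eps-1}D(w)\dd w\ge0$, where
\[
D(w)=\one_{\{w>4\phi\}}\frac{\one_{\{w<bx\}}+\one_{\{w<b(1-x)\}}}{\sqrt{1-4\phi/w}}-2\cdot\one_{\{w>1\}}.
\]
The function $D$ does not depend on $\eps$. It is non-negative on $(0,1]$, and non-increasing on $(1,b)$ because $4\phi\le1$. So there is $w_0\in[1,b]$ with $D\ge0$ on $(0,w_0)$ and $D\le0$ on $(w_0,b)$. For $\eps\le\eps_1$ it follows that $(w/w_0)^\eps D(w)\ge(w/w_0)^{\eps_1}D(w)$ on $(0,b)$. Hence the claim for $\eps_1=\log2/\log b$ implies the claim for $\eps$.

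\step{2}{We compare the case $b=2^{1/\eps}$ with the case $\eps=1/2$.}
Let $\eps\in(0,1/2]$ and $b=2^{1/\eps}$. By \eqref{series},
\[
Q_\eps:=\frac\eps2\Big[H_\eps\Big(\frac xb\Big)+H_\eps\Big(\frac{1-x}b\Big)\Big]-\phi^{-\eps}=1-d_\eps-B_\eps-\Sigma_\eps,
\]
where
\[
B_\eps=(x^{-\eps}-1)((1-x)^{-\eps}-1),\qquad\Sigma_\eps=\sum_{j\ge1}\binom{2j}j\frac{\eps b^{-j}}{j-\eps}\big(x^{j-\eps}+(1-x)^{j-\eps}\big).
\]
We must show that $Q_\eps\ge0$. By \eqref{parts}, $H_{1/2}(t)=2\sqrt{1/t-4}$, which gives $Q_{1/2}=0$. Since $d_{1/2}=0$, we obtain $\Sigma_{1/2}=1-B$, where
\[
B:=B_{1/2}=1-\frac2{1+\sqrt x+\sqrt{1-x}}\le3-2\sqrt2<0.172.
\]
Put $u=1-2\eps\in[0,1)$ and $\chi=2/(\eps b)=4^{-u/(1-u)}/(1-u)$. Then
\begin{equation}\label{chi}
-\log\chi=\sum_{j\ge1}\Big(\log4-\frac1j\Big)u^j\ge0.38u+0.88u^2.
\end{equation}
In particular $\chi\le1$, and so $4/b=2\eps\chi\le2\eps\le1/(2(1-\eps))$.

We now bound the three terms in $Q_\eps$. First, convexity in $\eps$ gives $y^{-\eps}-1\le2\eps(y^{-1/2}-1)$ for $y\in M$. Hence
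\[
B_\eps\le4\eps^2B.
\]
Second, $\int_0^1\phi^{-\eps}\dd x=\frac{1+\eps}{1-\eps}+\int_0^1B_\eps\dd x$, and in particular $\int_0^1B\dd x=\pi-3$. Hence
\[
1-d_\eps\ge\frac{2\eps^2}{1-\eps}-4(\pi-3)\eps^2u.
\]
Third, the ratio of the $j$-th term of $\Sigma_\eps$ to the $j$-th term of $\Sigma_{1/2}$ is at most
\[
2\eps\Big(\frac4b\Big)^j\,\frac{j-1/2}{j-\eps}\le2\eps\cdot\frac4b\cdot\frac1{2(1-\eps)}=\frac{2\eps^2\chi}{1-\eps}.
\]
This inequality is an equality for $j=1$, and follows from the bound on $4/b$ for $j\ge2$. Hence $\Sigma_\eps\le\frac{2\eps^2\chi}{1-\eps}(1-B)$. As $2(1-\eps)=1+u$, the three bounds combine to give
\begin{equation}\label{Q}
\frac{1-\eps}{2\eps^2}\,Q_\eps\ge(1-B)(1-\chi)-u\big[B+(\pi-3)(1+u)\big].
\end{equation}

\step{3}{We show that the right-hand side of \eqref{Q} is non-negative.}
Since $B<0.172$ and $\pi-3<0.142$,
\[
\frac{u[B+(\pi-3)(1+u)]}{1-B}\le\frac{0.314u+0.142u^2}{0.828}\le t:=0.38u+0.18u^2.
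\]
We have $t\le0.56u<3/4$, and so, by \eqref{chi},
\[
-\log(1-t)\le t+\frac{t^2}{2(1-t)}\le t+2t^2\le0.38u+0.81u^2\le-\log\chi.
\]
Thus $1-\chi\ge t$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
The function $t\mapsto a^t+b^t$ is strictly convex on $(0,\infty)$. It is less than $2$ for small $t$, because $ab<1$, and it tends to infinity. So $\eps$ is well defined. It satisfies $b^\eps\le2$, and hence $\eps<1/2$. Put
\[
\kappa=\int_a^bw^{\eps-1}\dd w=\frac{b^\eps-a^\eps}\eps=\frac{2(b^\eps-1)}\eps,\qquad\theta=m(1-\eps)=\frac\kappa{b-a}.
\]
Under the probability measure $\kappa^{-1}w^{\eps-1}\dd w$ on $(a,b)$, the variable $w^\eps$ is uniform on $(a^\eps,b^\eps)$, and so has mean $1$. By Jensen's inequality,
\begin{equation}\label{jensen}
\int_a^bw^{\eps-1}\log w\dd w<0\qquad\text{and}\qquad\int_a^bw^{\eps-2}\dd w\ge\kappa.
\end{equation}
The first inequality says that $m'(1-\eps)>0$. We may therefore fix $s\in(0,1-\eps)$ with $m(s)<\theta$.

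Since $s+\eps<1$, both $V_\eps$ and $g:=\cL V_\eps$ belong to $E_s$. Substituting $z=\phi(x)$ gives $g=2G/(b-a)$, where
\[
G(y)=\int_{y/b}^{(y/a)\wedge(1/4)}\frac{\mathrm dz}{z^{1+\eps}\sqrt{1-4z}}
\]
and $y/0:=\infty$. We claim that
\begin{equation}\label{sub}
G(x)+G(1-x)\ge\frac{b^\eps-a^\eps}\eps\,\phi(x)^{-\eps}\quad\text{for all }x\in M.
\end{equation}
By symmetry we may assume $x\le1/2$. If $x\ge a/4$, then $G(y)=H_\eps(y/b)$ for $y=x$ and $y=1-x$, and \eqref{sub} is Lemma \ref{l:core}. If $x<a/4$, we substitute $z=x/w$ and use \eqref{jensen} to get
\[
G(x)=x^{-\eps}\int_a^b\frac{w^{\eps-1}}{\sqrt{1-4x/w}}\dd w\ge x^{-\eps}\int_a^bw^{\eps-1}\Big(1+\frac{2x}w\Big)\dd w\ge\kappa x^{-\eps}(1+2x).
\]
Since $1+2x\ge(1-x)^{-1}\ge(1-x)^{-\eps}$ for $x\le1/2$, the claim follows.

Inequality \eqref{sub} says that $\frac12(g(x)+g(1-x))\ge\theta V_\eps(x)$. As $k(x,\cdot)=k(1-x,\cdot)$, applying $\cL$ gives $\cL g\ge\theta g$. Hence $r(s)\ge\theta>m(s)$, and Proposition \ref{p:gap} yields $\lambda=r(s)\ge\theta>m(s)$.

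For the last assertion, let $a=0$ and fix $c\in(1,2)$. Define $\eps$ now by $b^\eps=c$, and define $g$ and $G$ as above. For large $b$ we have $d_\eps\ge1-2\eps\ge c/2$. By \eqref{series} and $B_\eps\ge0$,
\[
\eps\,[G(x)+G(1-x)]\le c\,\big(x^{-\eps}+(1-x)^{-\eps}-1\big)\le c\,\phi(x)^{-\eps}.
\]
This is the reverse of \eqref{sub}, so $\cL g\le m(1-\eps)g$. Since $\cL\one\le g$, we conclude that
\[
\lambda\le m(1-\eps)=\frac c{\log c}\cdot\frac{\log b}b
\]
for all large $b$. As $c<2$ is arbitrary, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Uniform noise satisfies (H1). If $ab<1$, then (H2) holds by Theorem \ref{t:rate}. If $ab\ge1$, then
\[
\EE[\omega^{-1}\log\omega]=\frac{\log(ab)\log(b/a)}{2(b-a)}\ge0,
\]
and (H2) holds by Proposition \ref{p:soft}. Theorems \ref{t:gap} and \ref{t:dom} now give all the assertions.
\end{proof}

\section{A noise without quasi-ergodicity}\label{s:ex}

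\begin{proof}[Proof of Theorem \ref{t:ex}]
Let $s=1/20$ and $L=\log256$, and write $p(w)=cw^{s-1}$. Hypothesis (H1) is clear, and $m(s)=cL$. The strictly convex function $m$ extends to $\mathbb R$, and the substitution $w\mapsto1/w$ shows that it is symmetric about $s$. So $m$ is minimal at $s$, and $\EE[\log\omega]=-m'(0)>0$.

We first show that $f:=(1-\phi)V_s\ge3/4$ satisfies
\begin{equation}\label{super}
\cP f\le m(s)\,e^{-\phi/10}f.
\end{equation}
Fix $x$, and put $z=16\phi(x)\in(0,4]$ and $z'=z\wedge1$. Then
\[
\frac{\cP f(x)}{cV_s(x)}=\int_{z/256}^{z'}\frac{(1-y)^{-s}(1-\phi(y))}y\dd y\le\int_{z/256}^{z'}\Big(\frac1y+\frac{(1-y)^{-s}-1}y-(1-y)\Big)\dd y.
\]
The first term integrates to $L-\log^+z$. The second is positive and increasing in $y$, so its integral is at most
\[
z'\int_0^1\frac{(1-y)^{-s}-1}y\dd y=z'\sum_{j\ge1}\frac s{j(j-s)}\le\frac{\pi^2}{6\cdot19}\,z'<0.09z'.
\]
The integral of $1-y$ is at least $z'/2-z/256$. Moreover $\log^+z+0.41z'\ge0.41z$ on $(0,4]$, because $\log z\ge\frac13(z-1)\log4$ on $[1,4]$. The whole integral is therefore at most $L-0.4z\le L(1-1.1\phi(x))$. Since $1-1.1\phi\le(1-\phi)e^{-\phi/10}$, we obtain \eqref{super}. Iterating it gives
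\begin{equation}\label{expmom}
\EE_x\Big[\exp\Big(\frac1{10}\sum_{i<n}\phi(Y_i)\Big);\ \tau>n\Big]\le\frac43\,m(s)^nf(x).
\end{equation}

Next we bound the survival probability from below. Let $\Pi_j=\omega_0\cdots\omega_{j-1}$. If $\Pi_n\le1$, then some cyclic shift of $(\omega_0,\dots,\omega_{n-1})$ has all its partial products at most $1$: start at an index $j\in\{0,\dots,n-1\}$ where $\Pi_j$ is maximal. Hence
\[
\PP_x[\tau>n]\ge\PP\Big[\max_{j\le n}\Pi_j\le1\Big]\ge\frac1n\,\PP[\Pi_n\le1]=m(s)^ne^{o(n)}.
\]
The last equality is Cram\'er's theorem \cite[Section 2.2]{DZ}, which gives $\PP[\Pi_n\le1]^{1/n}\to\inf_{t\ge0}m(t)$. Dividing \eqref{expmom} by $\PP_x[\tau>n]$ and applying Jensen's inequality, we conclude that $\EE_x[\sum_{i<n}\phi(Y_i)\mid\tau>n]=o(n)$.

A quasi-ergodic measure $\nu$ with $\nu(M)>0$ would have $\nu(\phi)>0$, which contradicts this limit. By Theorem \ref{t:gap}, (H2) must fail.
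\end{proof}

\end{document}
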